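# Sharp Dirac criteria for proto-bialgebroids, and the scalar invariants of Courant algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Chen, Lang and Xiang proved that a pair of dual brackets with two fluxes is a proto-bialgebroid exactly when the square of an associated Dirac operator $D$ is a function on the whole spinor bundle. We determine, in every rank, all sets of spinor degrees on which it suffices to test this. One half-spinor bundle suffices except in ranks 2 and 4. Degree four alone suffices in rank 9 and in every rank at least 11. We also compute the function $D^2$ at every point of an arbitrary Courant algebroid from its isotropy data. Finally, we classify all polynomial scalar invariants of Courant algebroids. Up to a constant factor, $D^2$ is the only quadratic one.

## 1. Known results and new results

Let $A\to M$ be a real vector bundle of rank $n\ge1$ over a nonempty manifold of dimension $m$. A *pre-structure* on $A$ consists of anchors and skew brackets satisfying the Leibniz rule on $A$ and on $A^*$, together with $\tau\in\Gamma(\wedge^3A)$ and $\phi\in\Gamma(\wedge^3A^*)$. No Jacobi identity or compatibility is assumed. Put
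$$S^k=\wedge^kA\otimes(\wedge^nA^*\otimes\wedge^mT^*M)^{1/2},\qquad S=\bigoplus_{k=0}^n S^k .$$
If the square root does not exist, one may use half-densities. Let
$$D=\breve d_*+\breve\partial+\tau-\iota_\phi$$
be the operator on $\Gamma(S)$ that is called $\bar D$ in [CCLX].

### 1.1 Known results

**The criterion.** The main theorem of Cai–Chen–Lang–Xiang [CCLX] says that three conditions are equivalent:

- the pre-structure is a proto-bialgebroid;
- $D^2$ is multiplication by a function on all of $\Gamma(S)$;
- $D$ is a Dirac generating operator in the sense of Alekseev–Xu [AX].

This extends the theorem of Chen–Stiénon for Lie bialgebroids [CS]. Grützmann–Michel–Xu [GMX] obtained the correspondence between Courant structures and skew-symmetric Dirac generating operators without assuming a splitting. Dirac operators of metric algebroids are studied in [CMWY]. These results use the whole spinor bundle.

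**The characteristic function.** The function $f=D^2$ is an invariant of the Courant algebroid [GMX]. In the split case, [CCLX] expresses it through modular elements, which depend on auxiliary volume forms. For quadratic Lie algebras, $f$ is a multiple of the squared norm of the Cartan 3-form [Kos]. The corresponding description for anchors of constant rank is also known; see [AX, CD].

**Other invariants.** Trivalent graphs give further invariants, by the construction of Qiu–Zabzine [QZ]. Morand [Mo] applied such graphs to Courant algebroids and classified universal structures within the stable setting of graph complexes.

### 1.2 The sharp criterion

Call $K\subseteq\{0,\dots,n\}$ **detecting** if every pre-structure on $A$ with the following property is a proto-bialgebroid:
$$\text{there is }h\in C^\infty(M)\text{ such that }D^2\sigma=h\sigma\text{ for all }k\in K,\ \sigma\in\Gamma(S^k).\tag{T$_K$}$$
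The theorem of [CCLX] says that $\{0,\dots,n\}$ is detecting. For any detecting $K$, condition (T$_K$) is equivalent to the three conditions above.

Define
$$I_s=\{s,\dots,n-4+s\}\quad(0\le s\le4),$$
$$I'_s=\{s,\dots,n-2+s\}\setminus\{\tfrac n2-1+s\}\quad(0\le s\le2).$$

**Theorem A.**

1. If $n\ge4$, then $K$ is detecting if and only if it meets each of the eight sets $I_0,\dots,I_4,I'_0,I'_1,I'_2$. For such $K$, the conclusion holds even if $h$ is allowed to depend on $k$.
2. If $n=3$, then $K$ is detecting if and only if it contains $\{0,2\}$ or $\{1,3\}$.
3. Let $m\ge1$. If $n=2$, only $\{0,1,2\}$ is detecting. If $n=1$, the detecting sets are the nonempty ones.
4. Let $n\ge4$, and suppose only that $K$ meets $I_0,\dots,I_4$. A pre-structure satisfying (T$_K$) is a proto-bialgebroid provided its total anchor $A\oplus A^*\to TM$ has rank at least 3 on a dense set.

**Corollary.** Let $m\ge1$.

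- Testing only even spinors, or only odd spinors, suffices if and only if $n\notin\{2,4\}$.
- For $n\ge6$, the two degrees $2$ and $4$ suffice.
- For $n\ge2$, a single degree $k$ suffices if and only if
$$4\le k\le n-4\quad\text{and}\quad 2k-n\notin\{-2,0,2\}.$$

In particular, degree 4 suffices for $n=9$ and for $n\ge11$. No single degree suffices for $n=8$ or $n=10$.

The corollary follows by inspecting the sets in Theorem A. For its first assertion, note that when $n\ge5$ each of the eight sets contains integers of both parities.

### 1.3 The value of $D^2$ at an arbitrary point

Now let $(E,g,\rho,\circ)$ be any Courant algebroid, of any signature. We normalize by $u\circ v+v\circ u=\rho^*d\,g(u,v)$. On $A\oplus A^*$ this means $g(x+\xi,y+\eta)=\xi(y)+\eta(x)$.

At $x\in M$, the isotropy quadratic Lie algebra $\mathfrak g_x$ acts on the normal space $N_x$, where
$$\mathfrak g_x=\ker\rho_x/(\ker\rho_x)^\perp,\qquad N_x=T_xM/\rho(E_x).$$
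These structures are recalled in Section 4. Put
$$C_x(u,v,w)=g([u,v],w),\qquad \chi_x(u)=\operatorname{tr}_{N_x}(u).$$
We write $|C|^2=\frac16C_{abc}C^{abc}$ and $|\chi|^2=\chi_a\chi^a$. Both can be negative.

**Theorem B.** At every point of every Courant algebroid, the characteristic function is
$$f(x)=\tfrac18\left(|\chi_x|^2-|C_x|^2\right).$$

No spinor bundle is needed to define $f$; see (6). Where the anchor has locally constant rank, $\chi_x=0$ and the formula is the known one. The new content is at singular points, where the term $|\chi_x|^2$ can be nonzero (Example 6).

The right-hand side is therefore smooth in $x$, although the dimensions of $\mathfrak g_x$ and $N_x$ jump. This restricts the possible singularities. For instance, if $E$ is exact on a dense open set, then $|C_x|^2=|\chi_x|^2$ at every point.

### 1.4 All polynomial invariants

Fix $m$ and a pseudo-Euclidean space $(V,g)$, with dual bases $\theta_a,\theta^a$. A *framed chart* consists of coordinates $x^i$ on $U\subseteq M$ and an isometry $E|_U\cong U\times V$. Its *structure functions* are defined by
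$$\rho(\theta_a)=\rho_a^i\partial_i,\qquad c_{abc}=g(\theta_a\circ\theta_b,\theta_c).$$

A *scalar invariant* $I$ assigns a function $I_E$ to each Courant algebroid with these dimensions and this signature. We require that, in every framed chart, $I_E(x)$ is given by one fixed function of a finite jet of $(\rho_a^i,c_{abc})$ at $x$. The invariant is *polynomial*, or *continuous*, if that function is. Let $\operatorname{Inv}_m(V)$ be the algebra of polynomial invariants, of arbitrary order.

Let $\mathcal Q(V)\subseteq\wedge^3V^*$ be the set of Lie brackets on $V$ that leave $g$ invariant. Each of them defines a constant Courant algebroid $\mathbb R^m\times V$ with zero anchor. Evaluating $I$ on these gives an $O(V)$-invariant function $\operatorname{res}I$ on $\mathcal Q(V)$.

**Theorem C.**

1. For every $m$ and $V$, restriction is an isomorphism of algebras
$$\operatorname{res}:\operatorname{Inv}_m(V)\xrightarrow{\ \sim\ }\mathbb R[\mathcal Q(V)]^{O(V)}.$$
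The trivalent graph invariants span $\operatorname{Inv}_m(V)$.
2. A continuous invariant $I$ is determined by $\operatorname{res}I$. Its value $I_E(x)$ depends only on the isomorphism class of the quadratic Lie algebra $\mathfrak g_x$ with its representation $N_x$.
3. A polynomial invariant that is homogeneous of degree two under $(\rho,\circ)\mapsto(t\rho,t\circ)$ is a constant multiple of $f$.

The existence of graph invariants is known, as noted above. Theorem C proves their completeness in each fixed dimension and signature, without assuming that an invariant comes from graphs. It also shows that their relations are exactly those valid for quadratic Lie algebras.

## 2. The square in a framed chart

This section is a local form of the Weyl calculus of [GMX]. We give the computation because we need it without any integrability assumption.

In a framed chart, put
$$\mathcal O=C^\infty(U)\otimes\wedge V\otimes\mathbb R[p_1,\dots,p_m],$$
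with $V$ in degree 1 and $p_i$ in degree 2. We omit wedge signs. Let $\iota_v$ be contraction with $g(v,\cdot)$, and abbreviate $\iota_a=\iota_{\theta_a}$ and $\iota^a=\iota_{\theta^a}$. The graded Poisson bracket is
$$\{F,H\}=\partial_{p_i}F\,\partial_iH-\partial_iF\,\partial_{p_i}H+(-1)^{|F|+1}\iota_aF\,\iota^aH .$$
The structure functions define
$$\Theta=\rho^ip_i+\psi,\qquad \rho^i=\rho^i_a\theta^a,\qquad \psi=-\tfrac16c_{abc}\theta^a\theta^b\theta^c.\tag1$$

We use the following standard facts [Ro, KS]. Changes of framed chart lift to isomorphisms of graded Poisson algebras that identify the elements $\Theta$. The Courant axioms are equivalent to $\{\Theta,\Theta\}=0$. For a pre-structure on $A$, the same equation on $A\oplus A^*$ is equivalent to the proto-bialgebroid axioms.

For any $\Theta$ of the form (1), put $J=\frac12\{\Theta,\Theta\}$. Then
$$J=\tfrac12G^{ij}p_ip_j+B^jp_j+R,\tag2$$
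where
$$G^{ij}=g(\rho^i,\rho^j),\qquad B^j=\rho^i\partial_i\rho^j+\iota_{\rho^j}\psi,\qquad R=\rho^i\partial_i\psi+\tfrac12\iota_a\psi\,\iota^a\psi .$$
The Jacobi identity of the Poisson bracket gives the Bianchi identity
$$\{\Theta,J\}=0.\tag3$$

Let $\beta\mapsto\hat\beta$ be the antisymmetrization map from $\wedge V$ to the Clifford algebra with relations $\hat u\hat v+\hat v\hat u=g(u,v)$. For a vector field $X$, put $L_X=X+\frac12\partial_iX^i$. For $\beta\in C^\infty(U)\otimes\wedge V$ and symmetric $G^{ij}$, define
$$Q(\beta)=\hat\beta,\qquad Q(\beta p_i)=\hat\beta\,\partial_i+\tfrac12(\partial_i\hat\beta),$$
$$Q(G^{ij}p_ip_j)=G^{ij}\partial_i\partial_j+(\partial_iG^{ij})\partial_j+\tfrac14(\partial_i\partial_jG^{ij}).$$
With our normalization, the canonical Dirac operator of [AX, GMX] is locally
$$D=Q(\Theta)=\hat\theta^aL_{\rho(\theta_a)}+\hat\psi.\tag4$$

We check that (4) is the operator of [CCLX] for every pre-structure. Take dual frames $e_\alpha,e^\alpha$ of $A,A^*$, with bracket coefficients $a_{\alpha\beta}^\gamma$ and $b^{\alpha\beta}_\gamma$. Then $\hat e_\alpha$ acts by exterior multiplication and $\hat e^\alpha$ by contraction. The formulas in [CCLX, §§3.2 and 4.1] give
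$$\breve d_*=\hat e_\alpha L_{\rho(e^\alpha)}-\tfrac12b^{\alpha\beta}_\gamma\hat e_\alpha\hat e_\beta\hat e^\gamma+\tfrac12b^{\alpha\beta}_\beta\hat e_\alpha,$$
$$\breve\partial=\hat e^\alpha L_{\rho(e_\alpha)}-\tfrac12a_{\alpha\beta}^\gamma\hat e_\gamma\hat e^\alpha\hat e^\beta-\tfrac12a_{\alpha\beta}^\beta\hat e^\alpha .$$
Their contraction convention gives $-\iota_\phi=\hat\phi$. The two trace terms are exactly the antisymmetrization corrections. So (4) holds with
$$\psi=\tau+\phi-\tfrac12b^{\alpha\beta}_\gamma e_\alpha e_\beta e^\gamma-\tfrac12a_{\alpha\beta}^\gamma e_\gamma e^\alpha e^\beta .$$

**Lemma 1.** For every $\Theta$ of the form (1),
$$D^2=Q(J)+f,\tag5$$
where
$$f=-\tfrac1{48}c_{abc}c^{abc}-\tfrac18\,g(\partial_j\rho^i,\partial_i\rho^j).\tag6$$

*Proof.* Write $L_a=L_{\rho(\theta_a)}$ and $\nu=\partial_i\rho^i$. Put $D_1=\hat\theta^aL_a=\hat\rho^i\partial_i+\frac12\hat\nu$. Since $[L_X,L_Y]=L_{[X,Y]}$,
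$$D_1^2=\tfrac12L^aL_a+Q\big(\rho^i\partial_i\rho^j\,p_j\big).$$
Expanding gives
$$L^aL_a=G^{ij}\partial_i\partial_j+(\partial_iG^{ij})\partial_j+\tfrac12g(\rho^i,\partial_i\nu)+\tfrac14g(\nu,\nu)$$
and
$$\partial_i\partial_jG^{ij}=2g(\rho^i,\partial_i\nu)+g(\nu,\nu)+g(\partial_j\rho^i,\partial_i\rho^j).\tag7$$
Hence
$$\tfrac12L^aL_a=Q(\tfrac12G^{ij}p_ip_j)-\tfrac18g(\partial_j\rho^i,\partial_i\rho^j).$$

For $v\in V$ and $\beta\in\wedge^3V$, we have $\hat v\hat\beta=\widehat{v\beta}+\frac12\widehat{\iota_v\beta}$ and $\hat v\hat\beta+\hat\beta\hat v=\widehat{\iota_v\beta}$. Therefore
$$D_1\hat\psi+\hat\psi D_1=Q\big(\iota_{\rho^j}\psi\,p_j+\rho^i\partial_i\psi\big).$$

Finally, take an orthogonal basis with $g(\theta_a,\theta_a)=\epsilon_a=\pm1$. The Clifford monomial with distinct indices $a,b,c$ has square $-\epsilon_a\epsilon_b\epsilon_c/8$. Two distinct cubic monomials anticommute unless they share exactly one index. In that case their anticommutator is the Clifford image of their contraction over that index. Thus
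$$\hat\psi^2=Q(\tfrac12\iota_a\psi\,\iota^a\psi)-\tfrac1{48}c_{abc}c^{abc}.$$
Adding the three contributions proves (5). ∎

For a Courant algebroid $J=0$, so (6) is the characteristic function. Section 5 includes a proof that (6) is then independent of the framed chart, in every signature.

## 3. Proof of Theorem A

We use framed charts coming from dual frames of $A$ and $A^*$. Thus $V=A_0\oplus A_0^*$ with $A_0=\mathbb R^n$. Put
$$\omega=\sum_\alpha e_\alpha e^\alpha\in\wedge^2V .$$

### 3.1 What each spinor degree sees

For $r+s\le n$, let $P^{r,s}\subseteq\wedge^rA_0\otimes\wedge^sA_0^*$ be the space of trace-free tensors. It is the irreducible $GL_n$-module of highest weight $(1^r,0^{n-r-s},(-1)^s)$. Multiplication by $\omega$ is injective on $\wedge^dV$ for $d<n$. For $n\ge3$, the Lefschetz decomposition gives
$$\wedge^2V=\mathbb R\omega\oplus\bigoplus_{s=0}^2P^{2-s,s},\qquad
\wedge^4V=\mathbb R\omega^2\oplus\bigoplus_{s=0}^2\omega P^{2-s,s}\oplus\bigoplus_{s=0}^4P^{4-s,s}.\tag8$$
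The last sum is absent when $n=3$. These are standard consequences of Pieri's rule and the Lefschetz $\mathfrak{sl}_2$-action; see [GW].

Both decompositions in (8) are multiplicity-free. So every submodule is a sum of displayed summands.

A *test monomial of type $(d-s,s)$* is a product $u=v_1\cdots v_d$, where $v_\alpha\in\{e_\alpha,e^\alpha\}$ and exactly $s$ factors lie in $A_0^*$. It is a nonzero element of $P^{d-s,s}$.

**Lemma 2.** Let $u$ be a test monomial of type $(d-s,s)$. Then $\hat u$ is nonzero on $\wedge^kA_0$ if and only if $s\le k\le n-d+s$. Moreover, on $\wedge^kA_0$,
$$\widehat{\omega u}=\Big(k-s-\frac{n-d}2\Big)\hat u,\qquad \hat\omega=k-\frac n2,\qquad \widehat{\omega^2}=\Big(k-\frac n2\Big)^2-\frac n4 .$$

*Proof.* A basis monomial $e_T$ survives $\hat u$ exactly when $T$ contains the $s$ contracted indices and avoids the other $d-s$ indices of $u$. A set $T$ of size $k$ with this property exists exactly when $s\le k\le n-d+s$.

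For each $\alpha$, let $H_\alpha=\hat e_\alpha\hat e^\alpha-\frac12$, with no summation. It acts on $e_T$ by $\frac12$ if $\alpha\in T$, and by $-\frac12$ otherwise. We have
$$\widehat{\omega u}=\hat u\sum_{\alpha>d}H_\alpha,\qquad \hat\omega=\sum_\alpha H_\alpha,\qquad \widehat{\omega^2}=\sum_{\alpha\ne\beta}H_\alpha H_\beta .$$
A surviving $T$ has $k-s$ elements greater than $d$. The formulas follow. ∎

In particular, $P^{4-s,s}$ acts nontrivially in the degrees $I_s$, and $\omega P^{2-s,s}$ acts nontrivially in the degrees $I'_s$.

### 3.2 Sufficiency

Let $K\ne\emptyset$, and suppose that $D^2$ acts on $\Gamma(S^k)$ by a function $h_k$ for each $k\in K$.

Compare the terms of order two, one and zero in (5). The second-order term gives $G^{ij}=0$. The first-order term then gives $\hat B^j=0$ on $\wedge^kA_0$. Differentiating shows that $\partial_j\hat B^j$ also vanishes there. Thus
$$G^{ij}=0,\qquad \hat B^j|_{\wedge^kA_0}=0,\qquad \hat R|_{\wedge^kA_0}=h_k-f\qquad(k\in K).\tag9$$

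Let $Z_2\subseteq\wedge^2V$ consist of the elements that act by zero in every degree $k\in K$. Let $Z_4\subseteq\wedge^4V$ consist of those that act by a scalar in each such degree. Both are $GL_n$-submodules, and (9) says that $B^j(x)\in Z_2$ and $R(x)\in Z_4$.

For each $k\in K$, the scalar is an invariant linear functional on $Z_4$. It therefore vanishes on every nontrivial irreducible summand. So a nontrivial summand of $Z_4$ acts by zero in all degrees in $K$.

**The case $n\ge4$.** Suppose $K$ meets all eight sets. Lemma 2 and (8) give
$$Z_2=0,\qquad Z_4=\mathbb R\omega^2.$$
Here $\omega\notin Z_2$ because $K$ meets $I'_1$. Hence $J=\lambda\omega^2$ for a smooth function $\lambda$.

The Bianchi identity removes this last component. Since multiplication by $\omega$ is injective on $V$ and on $\wedge^3V$, equation (3) gives
$$(\rho^i\partial_i\lambda)\,\omega+2\lambda\{\Theta,\omega\}=0.\tag{10}$$
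The derivation $\{\omega,\cdot\}$ kills functions and the $p_i$, and multiplies $\wedge^rA_0\otimes\wedge^sA_0^*$ by $r-s$. It is therefore injective on odd elements.

On the open set where $\lambda\ne0$, the coefficients of the $p_i$ in (10) give $\rho^i=0$. Equation (10) then gives $\psi=0$ there. So $J=0$ on that open set, which must therefore be empty. This proves sufficiency in (1), with $h_k$ allowed to depend on $k$.

**The case $n=3$.** Now $I'_s=\{s,s+1\}$. Each of $\{0,2\}$ and $\{1,3\}$ meets all three sets, so again $J=\lambda\omega^2$. By Lemma 2, $\widehat{\omega^2}$ has different values in the two degrees. Since (T$_K$) requires a common $h$, equation (9) forces $\lambda=0$.

**The cases $n\le2$.** For $n=2$ and $K=\{0,1,2\}$, the Clifford action on $\wedge A_0$ is faithful. So (9), with a common $h$, gives $J=0$. For $n=1$, we have $\wedge^4V=0$ and $\wedge^2V=\mathbb R\omega$, and $\hat\omega=\pm\frac12$ in each degree. Again $J=0$.

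### 3.3 Necessity

Any element (1) with compact support in the chart defines a pre-structure on $A$, by extension by zero. By (5), it suffices to find one such that $J\ne0$ and $Q(J)$ acts by a common function in the degrees $K$. Fix a nonzero $\zeta\in C_c^\infty(U)$.

Let $n\ge3$. Choose $v_\alpha\in\{e_\alpha,e^\alpha\}$, and let $\bar v_\alpha$ be the other member of the pair. Let $\beta\in\wedge^2V$ involve only indices greater than 2. Set
$$\psi_0=v_1v_2\bar v_2+v_2\beta,\qquad \Theta=\zeta\psi_0 .$$
The anchor is zero, so
$$J=\zeta^2\sum_\alpha\iota_{e_\alpha}\psi_0\,\iota_{e^\alpha}\psi_0 .$$
For $\alpha=1$, one factor vanishes. For $\alpha>2$, both factors are divisible by $v_2$. For $\alpha=2$, the factors are $v_1v_2$ and $-v_1\bar v_2+\beta$. Hence
$$J=\zeta^2\,v_1v_2\beta.\tag{11}$$

- Suppose $n\ge4$ and $K$ misses $I_s$. Choose a test monomial $v_1v_2v_3v_4$ of type $(4-s,s)$, and take $\beta=v_3v_4$.
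- Suppose $n\ge3$ and $K$ misses $I'_s$. Choose $v_1v_2$ of type $(2-s,s)$, and take $\beta=\sum_{\alpha>2}e_\alpha e^\alpha$. Then $J=\zeta^2\omega v_1v_2$.

In both cases $J\ne0$, while $Q(J)$ vanishes in the degrees $K$ by Lemma 2. This finishes the proof of (1).

For $n=3$, also take $\Theta=\zeta(e_1e_2e_3+e^1e^2e^3)$. Then $J=-\frac12\zeta^2\omega^2$, which acts by the same function in degrees 1 and 2. A detecting set must therefore meet $\{0,3\}$, as well as $\{0,1\}$, $\{1,2\}$ and $\{2,3\}$. Such a set contains $\{0,2\}$ or $\{1,3\}$. This proves (2).

For $n=2$ and $s\notin K$, choose $v_1v_2$ of type $(2-s,s)$ and take
$$\Theta=\zeta\,(v_1+x^1v_2)\,p_1 .$$
Then $J=\zeta^2v_1v_2p_1\ne0$, and $Q(J)$ vanishes in every degree other than $s$. For $n=1$, the element $\Theta=\zeta(e_1+e^1)p_1$ has $G^{11}\ne0$, so the empty set is not detecting. This proves (3).

### 3.4 Anchors of rank at least three

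Suppose $K$ meets $I_0,\dots,I_4$. The argument of §3.2 gives $Z_2\subseteq\mathbb R\omega$ and $Z_4\subseteq\omega\cdot\wedge^2V$. Thus
$$J=\omega\,(t^jp_j+Y),$$
with functions $t^j$ and a $\wedge^2V$-valued function $Y$.

Work on the open set where the anchor has rank at least 3. The part of (3) that is quadratic in $p$ is
$$(\iota_{\rho^i}\omega\,p_i)(t^jp_j)=0.$$
The first factor is nonzero at every point, so $t^j=0$. The part of (3) that is linear in $p$ then gives $\iota_{\rho^i}(\omega Y)=0$.

Fix a point $x$, and let $v$ range over the span of the $\rho^i(x)$. Put $v'=\iota_v\omega$. The map $v\mapsto v'$ is injective, and
$$v'Y+\omega\,\iota_vY=0.\tag{12}$$
Multiplying by $v'$ and cancelling $\omega$ gives $v'\,\iota_vY=0$. Hence $\iota_vY=\mu v'$. The scalar $\mu$ is independent of $v$, because both $\iota_vY$ and $v'$ are linear in $v$.

Now (12) says that $v'(Y+\mu\omega)=0$ for three independent vectors $v'$. A nonzero bivector cannot have this property, so $Y=-\mu\omega$. Then $\mu v'=\iota_vY=-\mu v'$, and so $Y=0$.

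Thus $J$ vanishes on a dense set, and hence everywhere. This proves (4) and completes the proof of Theorem A. ∎

## 4. Degeneration to the linear model

From now on, $E$ is an arbitrary Courant algebroid. Let $u,v$ be sections with $u(x),v(x)\in\ker\rho_x$, and let $X$ be a vector field. The bracket on $\mathfrak g_x$ and its action on $N_x$ are induced by
$$[u(x),v(x)]=(u\circ v)(x),\qquad u(x)\cdot X(x)=[\rho(u),X](x).$$
They are well defined on the quotients by the Leibniz rules and the identities
$$\rho\rho^*=0,\qquad \rho(u\circ w)=[\rho u,\rho w],\qquad (\rho^*dh)\circ w=0,\qquad w\circ\rho^*dh=\rho^*d(\rho(w)h).$$

We use the following result of Bischoff–Bursztyn–Lima–Meinrenken. An elementary proof is given in [Li].

**Splitting theorem** [BBLM, Corollary 6.1]. *Let $\ell=\operatorname{rank}\rho_x$. Near $x$, the Courant algebroid $E$ is isomorphic to the direct product of the standard Courant algebroid $T\mathbb R^\ell\oplus T^*\mathbb R^\ell$ and a Courant algebroid $E'$ whose anchor vanishes at the base point.*

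So there is a framed chart with coordinates $(z,y)$ centred at $x$, and a decomposition $V=\mathbb R^{\ell,\ell}\oplus V'$, in which
$$\Theta=dz^\mu\,p_{z^\mu}+\rho'^{\,i}(y)\,p_{y^i}+\psi'(y),\qquad \rho'(0)=0.\tag{13}$$
Here $\rho'^{\,i}$ takes values in $V'$, and $\psi'$ takes values in $\wedge^3V'$.

In this chart, $\mathfrak g_x=V'$ with structure constants $c_{abc}(0)$. The space $N_x$ is spanned by the $\partial_{y^i}$. An element $\theta_a\in V'$ acts on it by the matrix $-\partial_j\rho'^{\,i}_a(0)$.

Call $x$ *regular* if the rank of $\rho$ is constant near $x$. Regular points are dense, because this rank is bounded and lower semicontinuous.

**Lemma 3.** Let $I$ be a continuous invariant. Then $I_E(x)$ depends only on the isomorphism class of $(\mathfrak g_x,N_x)$. If $x$ is regular, then
$$I_E(x)=(\operatorname{res}I)(\mathfrak g_x\oplus\mathbb R^{\ell,\ell}),\tag{14}$$
where $\mathbb R^{\ell,\ell}$ is abelian.

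*Proof.* Start from (13), keep the frame, and use the coordinates $\tilde z=tz$ and $\tilde y=y/t$, with $t>0$. In this framed chart, the same Courant algebroid is described by
$$\Theta_t=t\,dz^\mu\,p_{\tilde z^\mu}+t^{-1}\rho'^{\,i}(t\tilde y)\,p_{\tilde y^i}+\psi'(t\tilde y).$$
As $t\to0$, the coefficients converge with all derivatives, uniformly on compact sets, to those of
$$\Theta_0=\partial_j\rho'^{\,i}(0)\,\tilde y^j\,p_{\tilde y^i}+\psi'(0).$$
In particular $\{\Theta_0,\Theta_0\}=0$, so $\Theta_0$ defines a Courant algebroid $E_0$. Up to an isomorphism fixing the origin, $E_0$ is determined by $(\mathfrak g_x,N_x)$, because $\ell=m-\dim N_x$.

The value of $I$ on the jet of $\Theta_t$ at the origin is $I_E(x)$ for every $t>0$. By continuity, $I_E(x)=I_{E_0}(0)$.

If $x$ is regular, then $\rho'$ vanishes near $0$. In that case $E_0$ is the constant bundle with fibre $\mathfrak g_x\oplus\mathbb R^{\ell,\ell}$ and zero anchor. This gives (14). ∎

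**Corollary 4.** Restriction is injective on continuous invariants.

*Proof.* If $\operatorname{res}I=0$, then $I_E$ vanishes at all regular points by (14). It is continuous, so it vanishes everywhere. ∎

This proves Theorem C(2).

## 5. Proofs of Theorems B and C

### 5.1 Graph invariants

The following construction is a form of the Rozansky–Witten weight system [Kon, QZ, Mo]. We include a direct proof of its invariance.

Fix a framed chart centred at $x$. Let $W$ be the super vector space with even part spanned by the $x^i$ and $p_i$, and with odd part $V$. The Poisson bracket restricts to a nondegenerate even form $\varpi$ on $W$. Write the Taylor series of $\Theta$ as
$$T_2+T_3+\cdots,\qquad T_j\in\operatorname{Sym}^jW\subseteq W^{\otimes j},$$
where symmetric powers are taken in the super sense. Explicitly,
$$T_2=\rho^i(0)p_i,\qquad T_3=\partial_j\rho^i(0)\,x^jp_i+\psi(0).\tag{15}$$

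For even $d$ and a permutation $\pi$ of $3d$ letters, put
$$\kappa_\pi=\varpi^{\otimes 3d/2}\circ\pi:W^{\otimes3d}\to\mathbb R,\qquad F_\pi(x)=\kappa_\pi(T_3^{\otimes d}).$$
Permutations act with Koszul signs. This is contraction along a trivalent graph with $d$ vertices. For $d=0$ it is the constant 1.

**Lemma 5.** Each $F_\pi$ is a polynomial invariant.

*Proof.* By (15), $F_\pi$ is a polynomial in $c_{abc}$ and $\partial_j\rho^i_a$. We must show that it does not depend on the framed chart.

Let $\delta=\{T_2,\cdot\}$. The quadratic and cubic parts of $\{\Theta,\Theta\}=0$ give
$$\delta^2=0,\qquad \delta T_3=0.$$
The odd operator $\delta$ preserves $W$. Extend it to tensor powers by the graded Leibniz rule. The Jacobi identity gives $\varpi\circ\delta=0$ on $W\otimes W$. Since $\delta$ commutes with permutations, $\kappa_\pi\circ\delta=0$.

A change of framed chart induces an even Poisson isomorphism $\Phi$ of the formal power series algebras, preserving their maximal ideals. Its linear part preserves $\varpi$, and hence preserves all contractions. After composing with the inverse of that linear part, we may assume
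$$\Phi(w)=w+X(w)+(\text{terms of order}\ge3),\qquad X(w)\in\operatorname{Sym}^2W.$$

The linear part of the equation $\{\Phi w,\Phi w'\}=\{w,w'\}$ is
$$\{Xw,w'\}+\{w,Xw'\}=0.$$
Thus $X$ is a symplectic vector field with quadratic coefficients. By the polynomial Poincaré lemma, $X=\{H,\cdot\}$ for some even $H\in\operatorname{Sym}^3W$.

The cubic term of $\Phi(\Theta)$ is therefore
$$T_3'=T_3+\{H,T_2\}=T_3-\delta H .$$
Both $T_3$ and $T_3'$ are $\delta$-closed. Telescoping shows that $(T_3')^{\otimes d}-T_3^{\otimes d}$ is $\delta$-exact. Hence $\kappa_\pi$ kills it. ∎

### 5.2 Proof of Theorem C(1)

Restriction is an algebra homomorphism, and it is injective by Corollary 4.

For surjectivity, take $P\in\mathbb R[\mathcal Q(V)]^{O(V)}$. Finite-dimensional rational representations of $O(V)$ are completely reducible. So $P$ extends to an invariant polynomial on $\wedge^3V^*$.

By Weyl's first fundamental theorem for the orthogonal group [GW], this extension is a linear combination of complete contractions of copies of $c$ using the metric. On a constant bundle with zero anchor, $T_3=\psi$. Each complete contraction is therefore a nonzero constant multiple of the corresponding $\operatorname{res}F_\pi$.

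Hence $P$ is the restriction of a linear combination of the $F_\pi$. Together with injectivity, this also shows that the $F_\pi$ span $\operatorname{Inv}_m(V)$. ∎

By (14), it follows that for every such $P$ the function
$$x\longmapsto P(\mathfrak g_x\oplus\mathbb R^{\ell,\ell})$$
extends smoothly from the regular set to all of $M$.

### 5.3 The quadratic invariant

**Example 6.** Let $r\ge2$. Give $\mathfrak{gl}_r(\mathbb R)$ the invariant metric whose inverse is
$$\sum_{i,j}E_{ij}\otimes E_{ji}-\mathrm{Id}\otimes\mathrm{Id}.$$
This tensor annihilates $y\otimes y$ for every $y\in\mathbb R^r$. So the anchor $\rho(\xi)_y=-\xi y$ satisfies $G^{ij}=0$. The action property gives $B^j=0$, and the Jacobi identity gives $R=0$. Thus $\mathbb R^r\times\mathfrak{gl}_r$ is a Courant algebroid, an action Courant algebroid in the sense of [LM].

The Killing form of $\mathfrak{sl}_r$ is $2r$ times the trace form. Hence
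$$c_{abc}c^{abc}=-2r(r^2-1),\qquad g(\partial_j\rho^i,\partial_i\rho^j)=r^2-r .\tag{16}$$
At the origin, $|C_0|^2=-r(r^2-1)/3$ and $|\chi_0|^2=r-r^2\ne0$. Formula (6) gives $f=r(r-1)(r-2)/24$, in agreement with Theorem B.

*Proof of Theorem C(3).* Let $F$ be the invariant of the graph with two vertices joined by three edges. The form $\varpi$ pairs $V$ with itself, and pairs $x^i$ with $p_i$. So (15) gives
$$F=\alpha\,c_{abc}c^{abc}+\alpha'\,g(\partial_j\rho^i,\partial_i\rho^j),$$
where $\alpha\ne0$ and $\alpha'$ are constants independent of $m$ and $V$.

In Example 6 with $r=2$, every $y\ne0$ is regular and has $\mathfrak g_y=0$. By (14), $F(y)=0$. By (16), this means $-12\alpha+2\alpha'=0$. Comparing with (6) gives
$$f=-\frac{F}{48\alpha}.$$
In particular, $f$ is a polynomial invariant in every signature.

Now let $I$ be a polynomial invariant that is homogeneous of degree two. Since $\mathcal Q(V)$ is a cone, $\operatorname{res}I$ is the restriction of an invariant quadratic form on $\wedge^3V^*$. By Weyl's theorem and the skew-symmetry of $c$, this form is a multiple of $c_{abc}c^{abc}$. So $\operatorname{res}I$ is a multiple of $\operatorname{res}f$, and Corollary 4 finishes the proof. ∎

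### 5.4 Proof of Theorem B

Evaluate (6) at $x$ in the chart (13). There
$$c_{abc}c^{abc}=6|C_x|^2 .$$
The vector $\nu=\partial_i\rho^i$ equals $\partial_{y^i}\rho'^{\,i}(y)$. At the origin it is the metric dual of $-\chi_x$, so $g(\nu,\nu)=|\chi_x|^2$.

The term $g(\rho^i,\partial_i\nu)$ vanishes at the origin, because $\nu$ is independent of $z$ and $\rho'(0)=0$. Since $G^{ij}$ vanishes identically, (7) gives
$$g(\partial_j\rho^i,\partial_i\rho^j)(x)=-|\chi_x|^2 .$$
Substituting into (6) yields $f(x)=\frac18(|\chi_x|^2-|C_x|^2)$. ∎
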